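\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}
\title{Degrees of Freedom Region of Multi-source Gaussian Relay Networks:
A Short Proof by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeon, Chung, and Jafar proved that a layered $K$-user $M$-hop Gaussian relay
network with isotropic fading achieves all degrees of freedom (DoF) tuples
with $d_i\leq 1$ and $\sum_i d_i\leq K_{\Sigma}$, where $K_{\Sigma}$ is the
largest divisor of $M$ not exceeding the size $K_{\min}$ of the smallest
layer. We give a short, self-contained proof. Each node holds a polynomial in
the entries of a matrix. Transmitters evaluate their polynomials and receivers
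interpolate. The scheme is a form of the aligned network diagonalization of
Shomorony and Avestimehr in which all hops obey a single rule. Its analysis
rests on one elementary lemma and involves no channel matching, quantization,
outage events, or distinction between even and odd cases. The same argument
gives $K_{\min}$ in place of $K_{\Sigma}$ for every $M\geq 2$ and every channel
density, under the original causal channel knowledge. It also covers
multi-antenna nodes and general message sets.
\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{T}{he} capacity of a Gaussian relay network with one source is
within a constant gap of the cut-set bound \cite{ADT}. With several
source--destination (S--D) pairs, interference makes even the \emph{degrees of
freedom} (DoF) hard to determine. For a single hop, it was shown in \cite{CJ}
that $K$ pairs have $K/2$ DoF in total, by \emph{interference alignment} along
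monomials in the channel coefficients. \emph{Ergodic interference alignment}
\cite{Nazer} reaches the same DoF by pairing suitable fading states.

With two or more hops, interference can be cancelled as well as aligned. Jeon,
Chung, and Jafar \cite{JCJ} proved that every pair achieves one DoF in a
network with $K$ hops, $K$ nodes per layer, and isotropic fading, and they
derived a DoF region for general layered networks from this. Their relays
delay each signal until the product of the channel matrices along its way is
nearly diagonal. The proof computes the density of a randomized singular value
decomposition, quantizes its three factors, and matches the quantization cells
across hops. For odd $K$ it also constructs a partition of the unitary group
into cells of asymptotically equal volume.

Later work removed the need for matching in two-hop networks, first for two
pairs \cite{Gou} and then for $K$ pairs by the \emph{aligned network
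diagonalization} of Shomorony and Avestimehr \cite{SA}, which is the work
closest to ours. There the sources signal along monomials in the first-hop
coefficients. Each relay solves for the weights of these monomials and then
substitutes the entries of the inverse second-hop matrix for the variables.
The power is controlled through moments of the channel and by treating
ill-conditioned blocks as erasures. Reference \cite{SA} also treats
multi-antenna nodes, and it states as a corollary that the sum DoF of a
multi-hop network is the size of its smallest layer. Its scheme, however, is
built on a pair of hops. It can be concatenated if the number of hops is even.
If the number is odd, the natural remedy of merging two hops by
amplify-and-forward requires a transmitter to know a later hop at a later
time, which the model of \cite{JCJ} does not allow.

In this paper, we prove the results of \cite{JCJ} by one rule that is applied
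at every hop. As an example, take three hops and suppose that their channel
matrices happen to be
\begin{equation}\label{eq:example}
\bH_1=\bI+\bA,\qquad
\bH_2=(\bI+2\bA)(\bI+\bA)^{-1},\qquad
\bH_3=(\bI+2\bA)^{-1}
\end{equation}
for one matrix $\bA$. Then $\bH_3\bH_2\bH_1=\bI$, and plain forwarding is free
of interference. Almost every matrix has each of the three forms in
\eqref{eq:example}. The only obstacle is that different hops call for
different values of $\bA$. Now let the source signal be a polynomial
$\mathbf{u}(\bA)$. The two relay layers should then observe
$(\bI+\bA)\mathbf{u}(\bA)$ and $(\bI+2\bA)\mathbf{u}(\bA)$, which are again
polynomials. A relay that has seen its own component at enough points can
compute it at whatever point the next hop calls for, so the obstacle
disappears.

The use of monomials comes from \cite{CJ}, and the idea of re-evaluating them
at a relay comes from \cite{SA}. For two hops our scheme is that of \cite{SA},
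up to a shift of the variable, the choice of monomials, and the gains. We also
do not claim the value of the sum DoF as new. Two things are added, and they
are what shortens the proof. First, the telescoping form \eqref{eq:example}
makes all hops instances of the same step. One lemma then serves every node,
any number of hops is covered directly, and the channel is needed only
causally. Second, each layer uses a common gain that the next layer undoes.
No block is ever discarded and no moment has to be estimated.

Section \ref{sec:model} recalls the model and Section \ref{sec:result} states
the results. Section \ref{sec:equal} contains the scheme and its full analysis
for layers of equal size. Section \ref{sec:general} passes to general networks
by time sharing, and Section \ref{sec:conclusion} concludes.

\section{System Model}\label{sec:model}
We use the model of \cite{JCJ} with weaker assumptions on the fading. Bold
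upper-case and lower-case letters are matrices and column vectors, $\bI$ is the
identity matrix, and $\|\cdot\|_F$ is the Frobenius norm.

\subsection{Gaussian Relay Networks}
There are $M\geq 2$ hops and $M+1$ layers. Layer $m$ has $K_m$ nodes, the
$i$th of which is called node $(i,m)$. The first layer holds $K=K_1$ sources
and the last holds their $K=K_{M+1}$ destinations. Put $K_{\min}=\min_m K_m$.
At time $t$, hop $m$ maps the signals sent by layer $m$ to the signals received
by layer $m+1$ according to
\begin{equation}
\mathbf{y}_m[t]=\bH_m[t]\mathbf{x}_m[t]+\mathbf{z}_m[t].
\end{equation}
The noise samples are independent and identically distributed (i.i.d.)
$\mathcal{N}_{\mathbb{C}}(0,1)$, and are independent of the channels and the
messages. Relays are full-duplex, and the expected transmit power of each node
at each time is at most $P$.

The matrices $\bH_m[t]$ are independent over $m$ and $t$, and $\bH_m[t]$ has a
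probability density that depends only on $m$. As in \cite{JCJ}, the nodes at
both ends of hop $m$ know the present and past values of
$\bH_1,\ldots,\bH_m$.

\begin{remark}
Reference \cite{JCJ} assumes in addition that the channel coefficients are
i.i.d. and that each $\bH_m[t]$ is isotropic, i.e., its law is invariant under
left and right multiplication by unitary matrices. We need neither assumption.
\end{remark}

\subsection{Problem Statement}
Source $i$ has an independent, uniformly distributed message of rate $R_i$ for
destination $i$. A source transmits a function of its message, a relay
transmits a function of its past received signals, and a destination decodes
from all of its received signals. These functions may depend on the channels
known to the node. The capacity region $\mathcal{C}(P)$ is the closure of the
set of rate tuples for which the error probability can be made to vanish. The
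DoF region $\mathcal{D}$ consists of the nonnegative tuples $(d_1,\ldots,d_K)$
such that
\begin{equation}
\sum_i w_id_i\leq\limsup_{P\to\infty}\ \sup_{(R_i)\in\mathcal{C}(P)}
\frac{\sum_i w_iR_i}{\log P}
\end{equation}
for all nonnegative weights $w_i$. We call a nonnegative tuple $(d_i)$
\emph{achievable} if for every $\epsilon>0$ there are
$(R_i(P))\in\mathcal{C}(P)$ with
$\liminf_{P\to\infty}R_i(P)/\log P\geq d_i-\epsilon$ for all $i$. Achievable
tuples lie in $\mathcal{D}$, and by time sharing they form a convex set.

\subsection{Multi-antenna and General Message Set}
In the general version, node $(i,m)$ has $L_{i,m}$ antennas, $K_1$ may differ
from $K_{M+1}$, and each source $i$ has a message for each destination $j$,
with DoF $d_{ji}$. Put $L_m=\sum_iL_{i,m}$ and $L_{\min}=\min_mL_m$, so that
$\bH_m[t]$ is an $L_{m+1}\times L_m$ matrix. Achievability and the DoF region,
now written $\mathcal{D}_g$, are defined as above.

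\section{Main Results}\label{sec:result}
The following statements are proved in Section \ref{sec:general}.

\begin{theorem}\label{th:dof}
In the Gaussian relay network with $M\geq 2$ hops, every nonnegative tuple
$(d_1,\ldots,d_K)$ with
\begin{equation}\label{eq:region}
d_i\leq 1\ \text{ for all } i,\qquad \sum_{i=1}^K d_i\leq K_{\min}
\end{equation}
is achievable.
\end{theorem}

\begin{theorem}\label{th:general}
In the network with multi-antenna nodes, general message set, and $M\geq2$
hops, every nonnegative tuple $(d_{ji})$ with
\begin{equation}\label{eq:region_general}
\sum_j d_{ji}\leq L_{i,1}\ \text{ for all } i,\qquad
\sum_i d_{ji}\leq L_{j,M+1}\ \text{ for all } j,\qquad
\sum_{i,j}d_{ji}\leq L_{\min}
\end{equation}
is achievable.
\end{theorem}

Theorems 1 and 2 of \cite{JCJ} are these statements with $K_{\min}$ and
$L_{\min}$ replaced by the largest divisors of $M$ that do not exceed them.
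They therefore follow.

\begin{corollary}\label{co:region}
If $E\log(1+\|\bH_m[t]\|_F^2)<\infty$ for all $m$, then $\mathcal{D}$ is the
region \eqref{eq:region} and $\mathcal{D}_g$ is the region
\eqref{eq:region_general}.
\end{corollary}

Corollaries 1 and 2 of \cite{JCJ} are the cases in which $K_{\min}$ or
$L_{\min}$ divides $M$. The moment condition only keeps the cut-set bound
finite, and it is implicit in the converse given there.\footnote{In the model
of \cite{JCJ} it is automatic unless every layer has a single antenna. Take two
coefficients in one row or column. They are independent, and by isotropy so
are their sum and difference. Two independent real random variables with
independent sum and difference are Gaussian \cite[Sec.~XV.8]{Feller}. Hence
the real and imaginary parts of the coefficients are Gaussian.}

\section{DoF Region for Networks with $K$ Nodes in Each Layer}\label{sec:equal}
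Throughout this section, $K_m=K$ for all $m$, every node has one antenna, and
$M\geq2$ is arbitrary.

\subsection{Interference Cancellation by Interpolation}

\subsubsection{Evaluation points}
Fix $r\geq1$. Let $\mathcal{V}_r$ be the space of complex polynomials of total
degree at most $r$ in the entries of a $K\times K$ matrix variable $\bA$. Put
\begin{equation}\label{eq:dim}
N=\dim\mathcal{V}_r=\binom{r+K^2}{K^2},\qquad
N'=\dim\mathcal{V}_{r-1}=\frac{r}{r+K^2}\,N.
\end{equation}

\begin{lemma}\label{lem:interp}
Let $a\neq b$ be scalars, and let $\bH[1],\ldots,\bH[N]$ be independent random
$K\times K$ matrices with densities. With probability one, each equation
\begin{equation}\label{eq:point}
\bH[t]\,(\bI+a\bA)=\bI+b\bA
\end{equation}
has a unique solution $\bA=\bA[t]$, and the map
$p\mapsto(p(\bA[1]),\ldots,p(\bA[N]))$ is a linear bijection from
$\mathcal{V}_r$ to $\mathbb{C}^N$.
\end{lemma}
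\begin{IEEEproof}
Recall that a nonzero polynomial, and hence a nonzero rational function,
vanishes only on a set of Lebesgue measure zero. Equation \eqref{eq:point}
reads $(b\bI-a\bH)\bA=\bH-\bI$. The polynomial $\det(b\bI-a\bH)$ is nonzero at
$\bH=\bI$. So for almost every $\bH$, and for every $\bH$ near $\bI$, there is
a unique solution $\phi(\bH)$, and $\phi$ is rational. Every $\bA$ near the
zero matrix is a value of $\phi$, namely at $\bH=(\bI+b\bA)(\bI+a\bA)^{-1}$.
Hence, for any nonzero polynomial $p$, the rational function $p\circ\phi$ is
nonzero, and $p(\bA[t])\neq0$ with probability one.

Now condition on $\bA[1],\ldots,\bA[t-1]$, and consider the subspace of
$\mathcal{V}_r$ that vanishes at these points. If it contains some $p\neq0$,
then $p(\bA[t])\neq0$ with probability one, so the point $\bA[t]$ lowers its
dimension by one. After $N$ points the subspace is zero. The map is therefore
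injective, and thus bijective.
\end{IEEEproof}

\subsubsection{Proposed relaying}
Set
\begin{equation}
(c_1,c_2,\ldots,c_M,c_{M+1})=(0,1,\ldots,M-1,0).
\end{equation}
Since $M\geq2$, consecutive terms are distinct. Divide time into blocks of $N$
slots. The sources send $B$ packets, and packet $s$ crosses hop $m$ during
block $s+m-1$. We describe one packet and number the slots of each of its
blocks by $t=1,\ldots,N$. Define $\bA_m[t]$ by
\begin{equation}\label{eq:key}
\bH_m[t]\,(\bI+c_m\bA_m[t])=\bI+c_{m+1}\bA_m[t].
\end{equation}
Lemma \ref{lem:interp} applies to every hop, and we ignore the null event on
which its conclusion fails. Node $(i,m)$ will hold a polynomial
$f_{i,m}\in\mathcal{V}_r$. The gains $\gamma_m[t]>0$ are specified afterwards.
\begin{itemize}
\item (Encoding) Source $i$ takes $N'$ data symbols, each of modulus at most
$\sqrt{P}$, as the coefficients of a polynomial $u_i\in\mathcal{V}_{r-1}$. It
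sets $f_{i,1}=u_i$.
\item (Hop $m$, for $m=1,\ldots,M$) In slot $t$, node $(i,m)$ sends
\begin{equation}
x_{i,m}[t]=\gamma_m[t]\,f_{i,m}(\bA_m[t]).
\end{equation}
At the end of the block, node $(i,m+1)$ takes as $f_{i,m+1}$ the unique
polynomial in $\mathcal{V}_r$ with
\begin{equation}
f_{i,m+1}(\bA_m[t])=y_{i,m}[t]/\gamma_m[t],\qquad t=1,\ldots,N.
\end{equation}
\item (Decoding) Destination $i$ reads the $N'$ coefficients of $f_{i,M+1}$ of
degree less than $r$.
\end{itemize}

\subsubsection{Choice of the gains}
All operations are linear. Thus the $K$ values $f_{i,m}(\bA_m[t])$,
$i=1,\ldots,K$, are linear forms in the data symbols and the noise samples of
the earlier hops. Let $1/\gamma_m[t]$ be one plus the sum of the absolute
values of all coefficients of these $K$ forms. By induction on $m$, this number
is determined by $\bH_m[t]$ and the channels that the packet has already
crossed. In particular, it does not depend on $P$, and both ends of hop $m$
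know it at time $t$. The same is true of $\bA_m[t]$, so the scheme is causal.

For $P\geq1$, every data symbol and noise sample has second moment at most $P$.
Conditioned on the channels and the messages, the triangle inequality in $L^2$
gives $\sum_i(E|x_{i,m}[t]|^2)^{1/2}\leq\sqrt{P}$. Hence even the total power
of a layer is at most $P$.

\subsection{Achievable DoF Region}
The next theorem contains Theorem 3 of \cite{JCJ}, which is the case $M=K$.

\begin{theorem}\label{th:equal}
If $M\geq2$ and $K_m=K$ for all $m$, then $(d_1,\ldots,d_K)=(1,\ldots,1)$ is
achievable.
\end{theorem}
\begin{IEEEproof}
Write $\mathbf{u}=[u_1,\ldots,u_K]^T$ and
$\mathbf{f}_m=[f_{1,m},\ldots,f_{K,m}]^T$. We claim that
\begin{equation}\label{eq:invariant}
\mathbf{f}_m(\bA)=(\bI+c_m\bA)\,\mathbf{u}(\bA)+\mathbf{e}_m(\bA),
\end{equation}
where the coefficients of $\mathbf{e}_m$ are linear combinations of noise
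samples, with weights that depend only on the channels. This holds for $m=1$
with $\mathbf{e}_1=\mathbf{0}$. If it holds for $m$, then by \eqref{eq:key},
\begin{equation}
\frac{\mathbf{y}_m[t]}{\gamma_m[t]}
=(\bI+c_{m+1}\bA_m[t])\,\mathbf{u}(\bA_m[t])
+\Big(\bH_m[t]\,\mathbf{e}_m(\bA_m[t])+\frac{\mathbf{z}_m[t]}{\gamma_m[t]}\Big).
\end{equation}
The entries of $(\bI+c_{m+1}\bA)\mathbf{u}(\bA)$ lie in $\mathcal{V}_r$, so
interpolation reproduces them exactly. Taking $\mathbf{e}_{m+1}$ to be the
interpolant of the last term proves the claim.

Since $c_{M+1}=0$, we obtain $\mathbf{f}_{M+1}=\mathbf{u}+\mathbf{e}_{M+1}$.
Thus each data symbol $v$ reaches its destination as $v+w$, with no
interference. Given the channels, $w$ is
$\mathcal{N}_{\mathbb{C}}(0,\sigma^2)$. The variance $\sigma^2$ is finite with
probability one, is known to the destination, and does not depend on $P$.
Different packets meet independent channels and noise. Each of the $N'$
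coefficient positions of a source therefore sees a memoryless point-to-point
channel $v\mapsto(v+w,\sigma^2)$ across the packets.

By the channel coding theorem \cite[Ch.~7]{Gallager}, this channel supports
every rate below $I(v;v+w\,|\,\sigma^2)$, where we take $v$ uniform on the disk
$|v|\leq\sqrt{P}$. For each value of $\sigma^2$, the mutual information is
nonnegative and at least $h(v)-h(w)=\log(P/(e\sigma^2))$. Given
$\eta\in(0,1)$, choose $\tau$, independent of $P$, such that
$\Pr(\sigma^2\leq\tau)\geq1-\eta$ for each of the $KN'$ positions. Then
$I(v;v+w\,|\,\sigma^2)\geq(1-\eta)\log(P/(e\tau))$ for $P\geq e\tau$. The $B$
packets occupy $(B+M-1)N$ slots. Letting $B\to\infty$ and using
\eqref{eq:dim}, we see that for large $P$ all pairs simultaneously achieve
\begin{equation}
R_i=\frac{r}{r+K^2}\,(1-\eta)\log\frac{P}{e\tau}.
\end{equation}
The factor in front of the logarithm is arbitrarily close to one for large $r$
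and small $\eta$.
\end{IEEEproof}

\section{DoF Region for General Networks}\label{sec:general}
It remains to select antennas, share time, and apply the cut-set bound. These
steps are standard and follow the outline of \cite[Sec.~V]{JCJ}.

\subsection{Proof of Theorems \ref{th:dof} and \ref{th:general}}
Theorem \ref{th:dof} is the case of Theorem \ref{th:general} with single
antennas and $d_{ji}=0$ for $j\neq i$, so we prove the latter.

First let $(d_{ji})$ be a nonzero integer point of \eqref{eq:region_general},
and put $k=\sum_{i,j}d_{ji}$. Create $d_{ji}$ streams from source $i$ to
destination $j$. By the first two constraints, each stream can have its own
source antenna and its own destination antenna. By the third, we can select $k$
antennas in each relay layer. Switch off all other antennas and treat the
selected ones as separate nodes. The resulting $k\times k$ channel matrices are
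independent and have densities, so Theorem \ref{th:equal} gives one DoF to each
stream.

By convexity, it now suffices to show that the vertices of the polytope
\eqref{eq:region_general} are integer points. We recall the classical argument
for network flows \cite{Schrijver}. Form a graph on the sources, the
destinations, and two more vertices $\alpha$ and $\beta$. It has edges
$\alpha\to i$ of capacity $L_{i,1}$, edges $i\to j$ of unlimited capacity,
edges $j\to\beta$ of capacity $L_{j,M+1}$, and an edge $\beta\to\alpha$ of
capacity $L_{\min}$. Placing flow $d_{ji}$ on $i\to j$ identifies the polytope
with the set of feasible circulations. By flow conservation, no vertex of the
graph meets exactly one edge with non-integer flow. So if such edges exist,
they contain a cycle when directions are ignored. A small amount of flow can be
pushed around this cycle in either direction without losing feasibility, and
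the point is not a vertex of the polytope. \hfill\IEEEQED

\subsection{Proof of Corollary \ref{co:region}}
Only the converse remains. Consider a cut that crosses hop $m$ alone, and let
$\mathbf{G}$ be the submatrix of $\bH_m[t]$ that crosses it. Let $\rho$ be the
smaller dimension of $\mathbf{G}$. By the cut-set bound
\cite[Chs.~18 and 19]{EK}, the total rate across the cut is at most the
supremum of $E\log\det(\bI+\mathbf{G}\mathbf{Q}\mathbf{G}^{\dagger})$ over
channel-dependent input covariances $\mathbf{Q}$ with
$E\operatorname{tr}\mathbf{Q}\leq K_mP$. From $1+xy\leq(1+x)(1+y)$ and Jensen's
inequality,
\begin{equation}
E\log\det(\bI+\mathbf{G}\mathbf{Q}\mathbf{G}^{\dagger})
\leq\rho\,E\log(1+\|\bH_m[t]\|_F^2)+\rho\log(1+K_mP)=\rho\log P+O(1).
\end{equation}
The cuts that isolate source $i$, isolate destination $j$, and separate the
first $m$ layers from the rest have $\rho\leq L_{i,1}$, $\rho\leq L_{j,M+1}$,
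and $\rho=\min\{L_m,L_{m+1}\}$, respectively. They give
\eqref{eq:region_general}, and \eqref{eq:region} as a special case.
\hfill\IEEEQED

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Summary}
We have proved the DoF results of \cite{JCJ}, without their isotropy and
divisibility conditions, from one observation. By evaluation and interpolation,
a hop can turn $(\bI+a\bA)\mathbf{u}(\bA)$ into $(\bI+b\bA)\mathbf{u}(\bA)$
whenever $a\neq b$. A sequence of such steps can leave zero and return to it as
soon as there are two hops.

\subsection{Discussions}
Block fading with coherence time $T$, which is also allowed in \cite{JCJ}, is
handled by running $T$ interleaved copies of the scheme. Each copy uses one
slot of every coherence interval.

The scheme is meant for DoF only. Its blocks are long, and interpolation may
amplify the noise by a large factor, although one that does not grow with $P$.
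Channel matching has the advantage of scalar relay operations, and for some
two-hop networks it comes within a constant gap of the ergodic sum capacity
\cite{JWG}. We make no such claim here.

\end{document}
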